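\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathpartir}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\with}[2]{\kw{with}\ #1\ \kw{do}\ #2}
\newcommand{\when}[3]{\kw{with}\ #1\ \kw{when}\ #2\ \kw{do}\ #3}
\newcommand{\resource}[2]{\kw{resource}\ #1\ \kw{do}\ #2}
\newcommand{\ifte}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\while}[2]{\kw{while}\ #1\ \kw{do}\ #2}
\newcommand{\triple}[4]{#1\vdash\{#2\}\,#3\,\{#4\}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Cell}{\mathbf{Cell}}
\newcommand{\Init}{\mathbf{Init}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\RQ}{\mathcal{R}}
\newcommand{\WQ}{\mathcal{W}}
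\newcommand{\pin}[1]{\mathsf{in}\,#1}
\newcommand{\pout}[1]{\mathsf{out}\,#1}
\newcommand{\heap}[1]{\mathsf{heap}_{#1}}
\newcommand{\mem}[1]{\lfloor #1\rfloor}
\newcommand{\upd}[1]{\langle #1\rangle}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\past}[1]{{\downarrow}#1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hdom}{hdom}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\defd}{def}

\title{Concurrent Separation Logic with Quorum Permissions\\ Is Complete for Race-Free Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every race-free, memory-safe and partially correct program with
locks and pointers can be verified by ownership transfer through resource
invariants. No auxiliary variables, prophecies, ghost updates or global
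invariants are needed. We keep the rules of concurrent separation logic for
threads and locks, treat the allocator as a resource, and change the notion of
permission: a writer must own a quorum of the shares of a cell, instead of all
of them. One fixed permission model works for all programs. Its shares are the
points of $\Nat\times\Nat$; a column allows reading, and a column together with
a row allows writing. We also determine exactly which quorum systems are
complete for programs with finitely many executions. The usual write-all
permissions are not, and neither is any weighted majority.
\end{abstract}

\section{Introduction}

Concurrent separation logic (CSL), due to O'Hearn~\cite{OHearn} and
Brookes~\cite{Brookes}, verifies a shared-memory program by saying who owns
what. In a sequent
\[
\triple{r_1:J_1,\dots,r_n:J_n}{P}{C}{Q}
\]
the assertions $P$ and $Q$ describe the memory owned by the code, and $J_k$
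describes the memory kept by the lock $r_k$ while nobody holds it. Ownership is
divided when threads are created, and changes hands at critical regions:
\begin{mathpar}
\inferrule{\triple{\Gamma}{P_1}{C_1}{Q_1}\\ \triple{\Gamma}{P_2}{C_2}{Q_2}}
{\triple{\Gamma}{P_1*P_2}{C_1\parallel C_2}{Q_1*Q_2}}
\and
\inferrule{\triple{\Gamma}{P*J}{C}{Q*J}}
{\triple{\Gamma,r:J}{P}{\with{r}{C}}{Q}}
\end{mathpar}
Melli\`es and Stefanesco~\cite{MS17} turned this discipline into a game in which
a player, Eve, must account for each step of an execution by separating the
memory among its owners. They proved that every derivation gives her a winning
strategy, and later developed this into a semantic proof that derivable programs
have no data races~\cite{MS18}.

We are interested in the converse. Can the correctness of \emph{every} race-free
program be explained by ownership passing through its locks? With the usual
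permissions it cannot, and there are two different obstacles. The first is the
example of Owicki and Gries~\cite{OG}:
\begin{equation}\label{eq:incr}
(\with{r}{x:=x+1})\ \parallel\ (\with{r}{x:=x+1}).
\end{equation}
To show that $x$ increases by two, one has to remember which threads have
finished, and this is traditionally done by adding auxiliary variables to the
program. The second obstacle remains even with auxiliary variables. Suppose that
a variable is protected by any two of three locks:
\begin{equation}\label{eq:three}
\begin{array}{cl}
 & \with{r_1}{\with{r_2}{x:=x+1}}\\
\parallel & \with{r_2}{\with{r_3}{x:=x+1}}\\
\parallel & \with{r_1}{\with{r_3}{x:=x+1}}.
\end{array}
\end{equation}
This program is race-free. A proof must distribute the permission on $x$ before
any lock is taken. Each thread may run first, so each must find the whole
permission in its own part and its two locks. No owner is common to the three
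threads, so there is no such distribution.

The established response is to enlarge the logic with ghost state, ghost updates
and invariants that can be opened at any atomic step. Logics of this kind have
recently been proved complete~\cite{Hostert}. We show that the original rules for
threads and locks were already sufficient, and that both obstacles come from the
permission model.

Our guiding observation is that fractional permissions behave like a replicated
database run under the policy \emph{read one copy, write all copies}. Soundness
needs much less: the copies held by a writer must \emph{intersect} those held by
any other reader or writer. We therefore divide each cell into \emph{shares},
stamp each share with a version and a value, and let a thread access the cell
when it owns a \emph{quorum} of shares. Program~\eqref{eq:three} is then proved
by giving one share to each lock. Program~\eqref{eq:incr} is proved by exchanging
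shares that the writers do not need. In general, the following system is enough:
\begin{center}
shares are the points of $\Nat\times\Nat$;\\
a column allows reading; a column and a row allow writing.
\end{center}

\medskip\noindent\textbf{Main theorem.}
\emph{Let $C$ be a program and let $X$, $Y$ be sets of memory states. Started in
$X$, the program has no race, has no memory fault, and can only terminate in $Y$,
if and only if this is provable in CSL with these permissions.}
\medskip

The language is that of~\cite{MS17}, with pointers, allocation, disposal, loops,
nested parallelism and local locks. The program is verified as written, and the
rule of consequence is plain inclusion of assertions. The separating conjunction
is disjoint union, in a model that does not depend on the program.

The proof rests on a property of causality. Unfold the program into a structure
whose \emph{conditions} are the local states of threads and locks, each recorded
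with its causal history. A share follows a \emph{route} through this structure:
whenever its owner takes a step, it goes to one of the resulting owners. We show
that
\begin{center}
two conditions cannot coexist \quad$\Longleftrightarrow$\quad
some route passes through both.
\end{center}
In a race-free program two clashing accesses cannot coexist, so one share can be
assigned to serve both. This provides the quorums. Spare shares are then sent
through all the other pairs of conditions that cannot coexist. After that, a
thread and a lock with disjoint shares really do occur together in some
execution, which is the information that auxiliary variables normally supply.

The scope of the theorem is as follows. Assertions are sets of logical states, so
completeness is relative to reasoning about such sets. It concerns whole
programs; for programs without allocation and disposal it yields an ordinary
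triple, which can be framed and reused. The allocator has a resource invariant of
its own, because it can synchronize threads~\cite{HW}. The conjunction rule is
omitted, and is unsound in our model.

After reviewing related work, we describe the language and its executions in
\S\ref{sec:machine} and \S\ref{sec:transitions}, and the logic in
\S\ref{sec:logical}. Separation games and soundness are the subject of
\S\ref{sec:games}. We unfold the executions in \S\ref{sec:unfolding}, route the
shares in \S\ref{sec:routes}, and obtain completeness in
\S\ref{sec:completeness}. In \S\ref{sec:which} we show that the intersection
pattern used in the proof is necessary.

\section{Related Work}

Soundness of CSL has been proved with traces by Brookes~\cite{Brookes},
operationally by Vafeiadis~\cite{Vafeiadis}, with Petri nets by Hayman and
Winskel~\cite{HW}, and with games by Melli\`es and
Stefanesco~\cite{MS17,MS18,MS20}. We take from~\cite{MS17} the language, the
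separated states and the game-theoretic form of soundness. Our use of a net
follows~\cite{HW}, where it is also shown that CSL is incomplete: a thread can
wait for another by allocating until it receives a disposed address. That
conjunction can be traded for imprecise resource invariants is known
from~\cite{GBC,Vafeiadis}.

Completeness for shared-variable programs goes back to Owicki~\cite{Owicki}. Her
argument records histories in auxiliary variables, and her resources protect
fixed lists of variables, with no pointers. The strongest results for separation
logics are those of Hostert et al.~\cite{Hostert} for logics based on
Iris~\cite{Iris}, and of Zhang, Gregersen and Tassarotti~\cite{ZGT} for logical
atomicity. They treat richer languages than ours, in logics with user-defined
ghost state and general invariants, and in the second case with prophecy
variables. They do not say whether lock invariants suffice. Tokens and subjective
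auxiliary state~\cite{CAP,LN} use disjointness to record progress, as our spare
shares do, but are additional resources chosen for each proof. The same is true
of the monoids in the Views framework~\cite{Views}. To our knowledge, ours is the
first completeness theorem for all race-free programs in which a fixed set of
memory permissions, moving through locks, is the only logical resource.

Fractional permissions and their variants are due to Boyland~\cite{Boyland} and
Bornat et al.~\cite{Bornat}; see~\cite{DHA} for permissions as sets of shares,
and~\cite{PBC} for variables as resources. Quorums and version numbers come from
replicated databases~\cite{Thomas,Gifford,GB}, and grid-shaped quorums
from~\cite{Maekawa,CAA}. There they are run-time mechanisms, whereas ours exist
only in the proof. The idea of one share for each pair of competitors appears in
the forks of Chandy and Misra~\cite{CM}. It also appears, in a form close to
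ours, in the theorem of Hayden and May~\cite{HM} that a quantum state can be
localized to several regions of spacetime in its future when they are pairwise
causally connected. We need in addition to handle accesses in incompatible
executions, and to recover functional correctness from the shares. Unfoldings are
due to Nielsen, Plotkin and Winskel~\cite{NPW}; see also~\cite{Engelfriet}.
Proposition~\ref{prop:real} is a version of the familiar guarantee for
data-race-free programs~\cite{AH}.

\section{Memory states and machine instructions}\label{sec:machine}

Fix countable sets $\Var$ of variables, $\Val$ of values and $\Loc\subseteq\Val$
of locations. A \emph{cell} is an element of $\Cell=\Var\uplus\Loc$.

\begin{defin}[Memory state]
A memory state is a function $\mu:\Cell\to\Val\uplus\{\bot\}$ such that the set
$\dom\mu=\{a\mid\mu(a)\neq\bot\}$ of \emph{allocated} cells is finite. We put
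$\hdom\mu=\dom\mu\cap\Loc$. An \emph{update} is a finite partial function $u$ from
cells to $\Val\uplus\{\bot\}$, and $\mu[u]$ is $\mu$ overwritten by $u$.
\end{defin}

Arithmetic expressions $E$ and Boolean expressions $B$ depend only on their
variables. Commands are given by
\begin{align*}
C ::={}& x:=E \mid x:=[E] \mid [E]:=E' \mid x:=\kw{alloc}(E) \mid \kw{dispose}(E)\\
\mid{}& \kw{skip} \mid C_1;C_2 \mid C_1\parallel C_2 \mid \ifte{B}{C_1}{C_2} \mid \while{B}{C}\\
\mid{}& \resource{r}{C} \mid \when{r}{B}{C}.
\end{align*}
The first three forms are \emph{assignments}, the first five are
\emph{instructions}, and the last is a \emph{region} on $r$. We omit a guard
$\kw{when}\ \kw{true}$. In a \emph{program}, every region lies in the scope of a
declaration of its lock, distinct declarations use distinct names, and no region
lies inside another region on the same lock. Such an inner region could never be
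entered, and has no rule in~\cite{MS17} either.

An \emph{action} is an instruction or a guard $B$. In a memory state $\mu$, an
action \emph{reads} the variables of its expressions, and $x:=[E]$ also reads the
location $E(\mu)$. The instructions of the form $x:=\cdots$ \emph{write} $x$,
while $[E]:=E'$ and $\kw{dispose}(E)$ write the location $E(\mu)$. The cells read
or written form the \emph{footprint}. The action \emph{faults} if its footprint
contains an unallocated cell, or if an expression used as an address does not
denote a location. Otherwise it has an \emph{outcome}: a truth value for a guard,
the usual update $a\mapsto v$ for an assignment, and the value $E(\mu)$ for
$\kw{alloc}(E)$ and $\kw{dispose}(E)$. The next fact is immediate.

\begin{prop}\label{prop:footprint}
Suppose that an action does not fault in $\mu$, and that $\mu'$ agrees with $\mu$
on its footprint. Then it does not fault in $\mu'$, reads and writes the same
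cells, and has the same outcome.
\end{prop}

\section{Transition systems}\label{sec:transitions}

Fix a program $C$. By a \emph{subcommand} we mean an occurrence in $C$. We present
the interleaving semantics as a Petri net, so that each step says which threads
and locks take part in it. The \emph{places} are:
\begin{itemize}
\item two \emph{control places} $\pin D$ and $\pout D$ for each subcommand $D$;
\item a place $r$ for each lock, marked when the lock is declared and available;
\item a place $\heap A$ for each finite $A\subseteq\Loc$, standing for the
allocator when $A$ is the set of locations in use.
\end{itemize}
A \emph{transition} $(I,u,O)$ consists of input places, an update and output
places. Figure~\ref{fig:net} lists the transitions that belong to each subcommand.

\begin{figure}[t]
\small
\[
\begin{array}{l|l|l}
D & I\to O & \text{outcome and update}\\ \hline
\kw{skip} & \pin D\to\pout D &\\ \hline
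\text{assignment} & \pin D\to\pout D & \text{outcome } u\\ \hline
x:=\kw{alloc}(E) & \pin D,\heap A\to\pout D,\heap{A\cup\{\ell\}} &
 \text{outcome } v,\ \ell\in\Loc\setminus A\\
 && u=(x\mapsto\ell,\ \ell\mapsto v)\\ \hline
\kw{dispose}(E) & \pin D,\heap A\to\pout D,\heap{A\setminus\{\ell\}} &
 \text{outcome }\ell,\ u=(\ell\mapsto\bot)\\ \hline
D_1;D_2 & \pin D\to\pin{D_1}\qquad \pout{D_1}\to\pin{D_2} &\\
 & \pout{D_2}\to\pout D &\\ \hline
D_1\parallel D_2 & \pin D\to\pin{D_1},\pin{D_2} &\\
 & \pout{D_1},\pout{D_2}\to\pout D &\\ \hline
\ifte{B}{D_1}{D_2} & \pin D\to\pin{D_1} & B\text{ true}\\
 & \pin D\to\pin{D_2} & B\text{ false}\\
 & \pout{D_i}\to\pout D\quad(i=1,2) &\\ \hline
\while{B}{D_1} & \pin D\to\pin{D_1} & B\text{ true}\\
 & \pin D\to\pout D & B\text{ false}\\
 & \pout{D_1}\to\pin D &\\ \hline
\resource{r}{D_1} & \pin D\to\pin{D_1},r\qquad \pout{D_1},r\to\pout D &\\ \hline
\when{r}{B}{D_1} & \pin D,r\to\pin{D_1} & B\text{ true}\\
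 & \pout{D_1}\to\pout D,r &
\end{array}
\]
\caption{The transitions of a subcommand $D$. The update is empty unless shown.}
\label{fig:net}
\end{figure}

\begin{defin}[Machine state]
A machine state $(M,\mu)$ consists of a set $M$ of \emph{marked} places and a
memory state. A transition $(I,u,O)$ is \emph{enabled} if $I\subseteq M$ and its
action, when it has one, does not fault in $\mu$ and has the indicated outcome.
Firing it leads to $((M\setminus I)\cup O,\mu[u])$. The \emph{initial state} for
$\mu$ is $(\{\pin C,\heap{\hdom\mu}\},\mu)$, and an \emph{execution} is a finite
sequence of firings from an initial state.
\end{defin}

Call $D$ \emph{active} if a control place of $D$, or of a subcommand of $D$, is
marked. Inspection of Figure~\ref{fig:net} gives the following invariant.

\begin{prop}\label{prop:shape}
During an execution no place receives a second token, $C$ is active, and:
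\begin{enumerate}
\item If $\pin D$ or $\pout D$ is marked, it is the only marked control place in
$D$. If $D$ is active and neither is marked, then both immediate subcommands are
active when $D$ is a parallel composition, and exactly one is active otherwise.
\item While the body of the declaration of $r$ is active, either $r$ is marked and
no region on $r$ has an active body, or $r$ is unmarked and exactly one has. At
other times $r$ is unmarked.
\item The only marked place of the form $\heap A$ is $\heap{\hdom\mu}$.
\end{enumerate}
\end{prop}

A \emph{site} is a set of places at which an action is evaluated. It is
$\{\pin D\}$ when $D$ is an instruction, a conditional or a loop, and
$\{\pin D,r\}$ when $D$ is a region on $r$. Thus the guard of a region is read
under its lock, even when it turns out to be false. Two distinct sites
\emph{clash} in $\mu$ if one of them writes a cell in the footprint of the other.

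\begin{defin}[Validity]
A machine state $(M,\mu)$ is \emph{safe} if no site contained in $M$ faults and no
two sites contained in $M$ clash. A \emph{specification} $(X,C,Y)$, where $X$ and
$Y$ are sets of memory states, is \emph{valid} if every state $(M,\mu)$ reachable
from the initial state for an element of $X$ is safe, and satisfies $\mu\in Y$
when $\pout C\in M$.
\end{defin}

\section{Logical states}\label{sec:logical}

\begin{defin}[Quorum system]
A quorum system is a set $\Omega$ of \emph{shares} with two upward-closed families
of subsets, the \emph{read quorums} $\RQ$ and the \emph{write quorums} $\WQ$, such
that $\Omega\in\WQ\subseteq\RQ$ and every read quorum meets every write quorum.
\end{defin}

In a \emph{write-all} system, $\WQ=\{\Omega\}$ and $\RQ$ consists of the nonempty
sets. In the \emph{grid}, $\Omega=\Nat\times\Nat$, a read quorum is a set
containing a column, and a write quorum is a set containing a column and a row.

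A \emph{stamp} is a pair $(n,v)$ of a version $n\in\Nat$ and an element
$v\in\Val\uplus\{\bot\}$.

\begin{defin}[Logical state]
A function $\Sigma$ from $\Cell\times\Omega$ to stamps is a \emph{total state} if
there is a memory state $\mu$ with the following property. Each cell $a$ has a
\emph{current stamp} $(n_a,\mu(a))$ such that the shares of $a$ bearing this stamp
form a write quorum, and all its other shares have a version below $n_a$.

A \emph{logical state} is a restriction of a total state to a subset of
$\Cell\times\Omega$. The product $\sigma*\tau$ is the union of $\sigma$ and $\tau$.
It is defined when their domains are disjoint and the union is a logical state.
\end{defin}

This is a cancellative partial commutative monoid. We write $\sh_a(\sigma)$ for
the set of shares of $a$ in the domain of $\sigma$. If $\sh_a(\sigma)$ is a read
quorum, then it contains a share with the current stamp. That stamp is the one of
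highest version among the shares of $a$ in $\sigma$, so it is determined by
$\sigma$. We let $\mem\sigma(a)$ be its value in this case, and $\bot$ otherwise.
Then $\mem\sigma$ is a memory state, the memory \emph{read} by $\sigma$.

In a write-all system all shares of a cell bear the same stamp. Forgetting the
version gives the kind of logical state used in~\cite{MS17}, with nonempty sets of
shares as permissions and $\Omega$ as the write permission.

For an update $u$, we write $\sigma\to_u\sigma'$ if $\sigma'$ is obtained as
follows. For each $a\in\dom u$, choose a write quorum contained in $\sh_a(\sigma)$
and restamp its shares with $(n_a+1,u(a))$, where $n_a$ is the current version.

\begin{prop}\label{prop:local}
Suppose that $\sigma*\tau$ is defined.
\begin{enumerate}
\item If $\sh_a(\sigma)\in\RQ$, then $\mem{\sigma*\tau}(a)=\mem\sigma(a)$.
\item If $\sh_a(\sigma)\in\WQ$, then $\sh_a(\tau)\notin\RQ$.
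\item If $\sigma\to_u\sigma'$, then $\sigma'*\tau$ is defined,
$\sigma*\tau\to_u\sigma'*\tau$, and $\mem{\sigma'*\tau}=\mem{\sigma*\tau}[u]$.
\end{enumerate}
\end{prop}
\begin{proof}
Extend $\sigma*\tau$ to a total state $\Sigma$. In (1), both sides are the current
value of $a$ in $\Sigma$. Part (2) holds because the quorums would meet. For (3),
perform the same restamping in $\Sigma$. Each new stamp is borne by a write quorum
and has a higher version than all other stamps of its cell. The result is
therefore a total state, which reads $\mem\Sigma[u]$ and extends both $\sigma'$
and $\tau$.
\end{proof}

We say that $\sigma$ \emph{justifies} an action if the action does not fault in
$\mem\sigma$, and $\sh_a(\sigma)\in\WQ$ for every cell $a$ that it writes there.
The cells of the footprint are then allocated in $\mem\sigma$, so $\sigma$ owns a
read quorum of each. By Propositions~\ref{prop:footprint} and~\ref{prop:local},
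\begin{equation}\label{eq:justify}
\parbox{0.82\textwidth}{if $\sigma$ justifies an action, then so does every
$\sigma*\tau$, with the same footprint and the same outcome.}
\end{equation}

An \emph{assertion} is a set of logical states, and $P*Q$ is the set of defined
products. We write $\defd(B)$ for the set of states that justify $B$, and
$P\wedge B$, $P\wedge\neg B$ for the states of $P\cap\defd(B)$ that make $B$ true,
respectively false. We put
\[
\upd{u}Q=\{\sigma\mid\sigma\to_u\sigma'\text{ for some }\sigma'\in Q\},
\]
so that $(\upd uQ)*F\subseteq\upd u(Q*F)$ by Proposition~\ref{prop:local}(3).

A context $\Gamma$ assigns assertions to lock names. The resource invariant of the
allocator is a family $H$ of assertions $H_A$, indexed by the finite sets
$A\subseteq\Loc$, and is fixed throughout a derivation. The rules for $\kw{skip}$
and compound commands, and the structural rules, are the standard ones of
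Figure~\ref{fig:rules}. For an instruction $D$, the triple
$\triple{\Gamma}{P}{D}{Q}$ is an axiom when every $\sigma\in P$ justifies $D$ and
satisfies the following condition, in which the outcome is taken in $\mem\sigma$:
\begin{itemize}
\item for an assignment with outcome $u$: \ $\sigma\in\upd uQ$;
\item for $x:=\kw{alloc}(E)$ with outcome $v$: for all $A$ and $\ell\in\Loc\setminus A$,
\[\{\sigma\}*H_A\subseteq\upd{x\mapsto\ell,\ \ell\mapsto v}(Q*H_{A\cup\{\ell\}});\]
\item for $\kw{dispose}(E)$ with outcome $\ell$: for all $A\ni\ell$,
\[\{\sigma\}*H_A\subseteq\upd{\ell\mapsto\bot}(Q*H_{A\setminus\{\ell\}}).\]
\end{itemize}
These are the usual axioms in backward form. For instance, let $\ell\mapsto_W v$
be the set of states with domain $\{\ell\}\times W$ that read $v$ at $\ell$. For
every write quorum $W$ and all values $v,v'$ we have the axiom
$\{\ell\mapsto_W v\}\,[\ell]:=v'\,\{\ell\mapsto_W v'\}$. The usual axioms for
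allocation and disposal are recovered by letting $H_A$ say that the allocator owns
all shares of the locations outside $A$, with value $\bot$, and nothing else.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=Skip]{ }{\triple{\Gamma}{P}{\kw{skip}}{P}}
\and
\inferrule*[right=Seq]{\triple{\Gamma}{P}{C_1}{R}\\ \triple{\Gamma}{R}{C_2}{Q}}
{\triple{\Gamma}{P}{C_1;C_2}{Q}}
\and
\inferrule*[right=If]{P\subseteq\defd(B)\\ \triple{\Gamma}{P\wedge B}{C_1}{Q}\\
\triple{\Gamma}{P\wedge\neg B}{C_2}{Q}}{\triple{\Gamma}{P}{\ifte{B}{C_1}{C_2}}{Q}}
\and
\inferrule*[right=While]{P\subseteq\defd(B)\\ \triple{\Gamma}{P\wedge B}{C}{P}}
{\triple{\Gamma}{P}{\while{B}{C}}{P\wedge\neg B}}
\and
\inferrule*[right=Par]{\triple{\Gamma}{P_1}{C_1}{Q_1}\\ \triple{\Gamma}{P_2}{C_2}{Q_2}}
{\triple{\Gamma}{P_1*P_2}{C_1\parallel C_2}{Q_1*Q_2}}
\and
\inferrule*[right=Res]{\triple{\Gamma,r:J}{P}{C}{Q}}
{\triple{\Gamma}{P*J}{\resource{r}{C}}{Q*J}}
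\and
\inferrule*[right=With]{P*J\subseteq\defd(B)\\ \triple{\Gamma}{(P*J)\wedge B}{C}{Q*J}}
{\triple{\Gamma,r:J}{P}{\when{r}{B}{C}}{Q}}
\and
\inferrule*[right=Frame]{\triple{\Gamma}{P}{C}{Q}}{\triple{\Gamma}{P*F}{C}{Q*F}}
\and
\inferrule*[right=Conseq]{P'\subseteq P\\ \triple{\Gamma}{P}{C}{Q}\\ Q\subseteq Q'}
{\triple{\Gamma}{P'}{C}{Q'}}
\and
\inferrule*[right=Disj]{\triple{\Gamma}{P_i}{C}{Q}\ \text{ for all } i}
{\triple{\Gamma}{\textstyle\bigcup_i P_i}{C}{Q}}
\end{mathpar}
\caption{The rules of the logic.}
\label{fig:rules}
\end{figure}

\begin{defin}[Provability]
A specification $(X,C,Y)$ is \emph{provable} if, for some $H$, there is a derivable
triple $\triple{\emptyset}{P}{C}{Q}$ such that
\begin{itemize}
\item every $\mu\in X$ is read by some total state in $P*H_{\hdom\mu}$, and
\item for every $A$, every total state in $Q*H_A$ reads a memory state in $Y$.
\end{itemize}
\end{defin}

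We can now return to the two examples. For~\eqref{eq:three}, take three shares,
any two of which form a quorum. Let the invariant of $r_k$ say that it owns the
$k$-th share of $x$, stamped with a nonnegative value. A thread with two locks
owns a write quorum, increments $x$, and returns the shares. This proves that the
program is race-free and keeps $x$ nonnegative.

For~\eqref{eq:incr}, take four shares $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $x$ in
the grid. The remaining shares form a write quorum $W$. Thread $i$ starts with
$\alpha_i$ and ends with $\beta_i$. The invariant says that the lock owns $W$ and
exactly one of $\alpha_i,\beta_i$ for each $i$, and that $x$ is the number of shares
$\alpha_i$ that it owns. When thread $i$ takes the lock, disjointness shows that
the lock has $\beta_i$. The thread increments $x$ and leaves $\alpha_i$ in exchange
for $\beta_i$. At the end the threads own $\beta_1$ and $\beta_2$, so the lock owns
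$\alpha_1$ and $\alpha_2$, and $x=2$.

Finally, a state with two different write quorums can be restamped in two
different ways. The conjunction of the two resulting triples would have an empty
postcondition. This is why the conjunction rule is left out.

\section{Separation games and soundness}\label{sec:games}

The separated states of~\cite{MS17} divide the memory among the code, the locks
and the frame. We use a version with one owner for each marked place.

\begin{defin}[Separated state]
A separated state over $(M,\mu)$ assigns a logical state $s(p)$ to each $p\in M$, in
such a way that their product is a total state reading $\mu$. For $N\subseteq M$ we
write $s(N)$ for the product over $N$.
\end{defin}

\begin{defin}[Separation game]
In the game of $(X,C,Y)$, Adam chooses $\mu\in X$, and Eve chooses a separated state
over the initial state for $\mu$. In each later round, Adam fires an enabled
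transition $(I,u,O)$. Eve must give logical states to the places of $O$ so that
\[
s(I)\to_u s'(O),
\]
and the other marked places keep their states. A position is \emph{good} if $s(N)$
justifies the action of each site $N\subseteq M$, and $\mu\in Y$ when
$\pout C\in M$. Eve \emph{wins} if she has a strategy with which she can always
answer and every position is good.
\end{defin}

By Proposition~\ref{prop:local}(3), each answer is a separated state over the new
machine state. Eve does not know the rest of the execution when she answers, and
she can move shares only among the participants of the current transition.

\begin{thm}[Soundness]\label{thm:sound}
Over any quorum system, if $(X,C,Y)$ is provable then Eve wins its separation game,
and if Eve wins then $(X,C,Y)$ is valid.
\end{thm}

The first implication follows the usual pattern and is proved in the Appendix. For
the second, let Adam play any execution from $X$. By~\eqref{eq:justify}, each site
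$N$ of the final position does not fault in $\mu$, and has the same footprint in
$\mu$ as in $\mem{s(N)}$. If two sites clashed, the writing one would be
$\{\pin D\}$ for an instruction $D$, and hence disjoint from the other. This
contradicts Proposition~\ref{prop:local}(2). The condition on $Y$ is part of the
definition of a good position.

\section{Unfolding the executions}\label{sec:unfolding}

From here until Proposition~\ref{prop:derivation} we fix:
\begin{itemize}
\item a valid specification $(X,C,Y)$;
\item a nonempty set $K$ of cells, which contains $\Loc$ if $C$ uses $\kw{alloc}$ or
$\kw{dispose}$;
\item a countable set $\Init$ of \emph{$K$-full} logical states, meaning states with
domain $K\times\Omega$, each of which reads an element of $X$.
\end{itemize}
We consider the executions that start from the memories read by $\Init$. All cells
ever allocated in these executions belong to $K$. To give the executions a common
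origin, add a place $\mathsf{start}$. For each $\Sigma\in\Init$ add a transition
$t_\Sigma$ from $\mathsf{start}$ to $\{\pin C,\heap{\hdom\mem\Sigma}\}$, which sets the
memory to $\mem\Sigma$.

It is convenient to regard $\{\heap A\}$ as a site as well, one that never faults
and writes every location outside $A$. Reachable states remain safe in this
extended sense, since the other sites touch only allocated cells. Every transition
of Figure~\ref{fig:net} now has two properties. It updates only cells written by
sites contained in its input set. Once its inputs are marked, whether it is enabled
depends only on the actions of those sites.

\begin{defin}[Unfolding]
\emph{Conditions}, which are labelled by places, and \emph{events} are the finite
terms generated as follows. The \emph{root} is a condition labelled
$\mathsf{start}$. If $t$ is a transition and $S$ is a set of conditions labelled
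bijectively by its inputs, then $e=(t,S)$ is an event with $\pre e=S$. For each
output $q$ of $t$ there is a condition $(e,q)$ labelled $q$, and these conditions
form the set $\post e$.
\end{defin}

There are countably many conditions and events, and the sets $\pre e$ and $\post e$
are never empty. \emph{Causality} is the order generated by $b<e$ for $b\in\pre e$
and $e<b$ for $b\in\post e$. Two conditions $b,b'$ are \emph{in conflict} if there are
distinct events $e<b$ and $e'<b'$ with a common input. They are \emph{concurrent} if
they are distinct, incomparable and not in conflict.

A \emph{run} is a finite sequence of events that can be fired starting from the
root, where firing $e$ replaces $\pre e$ by $\post e$ and the memory is ignored. A
\emph{configuration} is a finite set $U$ of events, closed under causal
predecessors, in which no two events have a common input. Its \emph{cut} $\cut(U)$
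consists of the root and the outputs of $U$, minus the inputs of $U$. We use two
standard facts, which follow directly from these definitions~\cite{NPW,Engelfriet}.
\begin{itemize}
\item[(U1)] The runs are exactly the linearizations of the configurations, and a
linearization of $U$ ends in $\cut(U)$.
\item[(U2)] Let $S$ be a finite set of pairwise concurrent conditions, each of which
occurs in some run. Then the set $\past S$ of events below an element of $S$ is a
configuration, and $S\subseteq\cut(\past S)$.
\end{itemize}

A run is \emph{real} if its transitions are successively enabled when the memory is
taken into account. An event or condition is \emph{real} if it occurs in a real
run. After a nonempty real run, the cut is labelled bijectively by the marked
places of a reachable machine state. Each transition enabled in that state extends
the real run by one event.

Two real events may come from different executions. The next two propositions use
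race-freedom to show that they can nevertheless be combined.

\begin{prop}\label{prop:diamond}
Let $\pi$ be a real run, and let $e,f$ be events whose input sets are disjoint and
contained in its cut. Suppose that $\pi e$ is real. Then $\pi f$ is real if and only
if $\pi ef$ is real. In that case $\pi fe$ is real too, and ends with the same memory
as $\pi ef$.
\end{prop}
\begin{proof}
The cut has at least two elements, so $\pi$ is nonempty and leads to a safe state.
The sites in the inputs of $e$ are distinct from those in the inputs of $f$. Hence
$e$ updates no cell in the footprint of the latter. By
Proposition~\ref{prop:footprint}, firing $e$ does not change whether $f$ is enabled.
If $\pi f$ is real, the same argument applies with $e$ and $f$ exchanged, and the two
updates have disjoint domains.
\end{proof}

\begin{prop}\label{prop:real}
Let $U$ be a nonempty configuration of real events. All its linearizations are
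real, and they end with the same memory, written $\mu_U$.
\end{prop}
\begin{proof}
Any two linearizations of a configuration are related by exchanges of adjacent
incomparable events. Such events have disjoint inputs, all present before either is
fired. By Proposition~\ref{prop:diamond}, if one linearization is real then all are,
with the same final memory.

We find a real linearization by induction on the size of $U$. Suppose that $U$ has
a single maximal event $e$. Then $U$ is the set of events $\le e$. A real run
containing $e$ can be reordered so as to begin with $U$, and a prefix of a real run is
real. Otherwise, let $e,f$ be distinct maximal events and let $\pi$ be a
linearization of $U\setminus\{e,f\}$. The runs $\pi e$ and $\pi f$ are real by
induction. Hence $\pi ef$ is real by Proposition~\ref{prop:diamond}.
\end{proof}

From now on, all conditions and events are understood to be real. In particular,
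any finite set of pairwise concurrent conditions other than the root occurs in a
reachable machine state. A \emph{site occurrence} is a set of pairwise concurrent
conditions labelled bijectively by a site.

\begin{prop}\label{prop:occurrence}
The cells read and written by a site occurrence $S$ in $\mu_U$ are the same for all
configurations $U$ with $S\subseteq\cut(U)$.
\end{prop}
\begin{proof}
Take a linearization of $U$ that begins with $\past S$. The later events do not
consume any condition of $S$, so $S$ is present when each of them fires. By safety,
none of them updates the footprint of $S$. Now apply
Proposition~\ref{prop:footprint} at each step.
\end{proof}

We may therefore say that a site occurrence reads or writes a cell, without
mentioning a memory state.

\section{Routes}\label{sec:routes}

We now decide where each share goes.

\begin{defin}[Route]
A route is a function $g$ that chooses an output $g(e)\in\post e$ for each event. The
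conditions it \emph{visits} form the least set that contains the root, and contains
$g(e)$ whenever it contains an input of $e$.
\end{defin}

A condition other than the root is an output of exactly one event. Thus an output
of $e$ is visited exactly when it is $g(e)$ and some input of $e$ is visited. By
induction along a run, a route visits exactly one condition in each cut. In
particular it never visits two concurrent conditions. The converse is the central
point of the construction.

\begin{prop}\label{prop:route}
If two conditions $b,b'$, possibly equal, are not concurrent, then some route visits
both.
\end{prop}
\begin{proof}
A \emph{path} is an alternating sequence of conditions and events, in which each
event is preceded by one of its inputs and followed by one of its outputs. Since
every event has an input, every condition is reached by a path from the root.

If $b\le b'$, take a path from the root to $b'$ that passes through $b$. Let $g$ send
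each event on it to the next condition, and define $g$ arbitrarily elsewhere. The
case $b'\le b$ is symmetric.

Otherwise there are distinct events $e<b$ and $e'<b'$ with a common input $c$. Take a
path from the root to $c$, a path from $c$ through $e$ to $b$, and a path from $c$
through $e'$ to $b'$. No event lies on two of these paths. Indeed, the events of the
first are below $c$, while those of the others are above $c$. An event on both the
second and the third would be above or equal to both $e$ and $e'$, and so could not
occur in any run. We can therefore let $g$ follow all three paths.
\end{proof}

A route can be made to visit two prescribed conditions, but in general not three, as
program~\eqref{eq:three} shows. We therefore need quorums that never ask one share to
serve three accesses.

\begin{defin}[Free family]
A free family of size $\kappa\le\aleph_0$ consists of write quorums $W_i$ and read
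quorums $R_i$, for $i<\kappa$, such that each share belongs to at most two members of
the family, counted by their indices, and to at most one of the $R_i$.
\end{defin}

The grid has an infinite free family. Let $W_i$ be the union of row $i$ and column
$2i$, and let $R_i$ be column $2i+1$. A share belongs to one member through its row
and to one through its column.

Let $\mathcal S$ be the set of all sets of one or two conditions. Until
Proposition~\ref{prop:derivation}, we assume that there is a free family of size
$3|\mathcal S|$. An infinite one always suffices.

\begin{prop}\label{prop:shares}
For each cell $a\in K$ there are sets $\Omega_a(b)\subseteq\Omega$, indexed by the
conditions, with the following properties, where $\Omega_a(S)$ denotes the union over
$b\in S$.
\begin{enumerate}
\item The sets $\Omega_a(b)$ for $b$ in a cut partition $\Omega$, and
$\Omega_a(\pre e)=\Omega_a(\post e)$ for every event $e$.
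\item If a site occurrence $S$ reads $a$, then $\Omega_a(S)\in\RQ$. If it writes $a$,
then $\Omega_a(S)\in\WQ$.
\item If $b$ and $b'$ are not concurrent, then $\Omega_a(b)\cap\Omega_a(b')\neq\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
We assign a route to each share, and let $\Omega_a(b)$ be the set of shares whose route
visits $b$. Property (1) then holds for any assignment.

Choose distinct members $W_S,W'_S,W''_S,R_S$ of the free family for the sets
$S\in\mathcal S$. The \emph{demand} of a site occurrence $S$ is $W_S$ if $S$ writes $a$,
and $R_S$ if $S$ reads $a$ without writing it. Other site occurrences have no demand. A
share lies in at most two demands.

Suppose that a share lies in the demands of two site occurrences $S\neq S'$. These
demands are not both of the form $R_S$, so one of the two occurrences writes $a$. If
every condition of $S$ were concurrent with every condition of $S'$, then by (U2) and
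Propositions~\ref{prop:real} and~\ref{prop:occurrence} a reachable state would contain
two clashing sites. Hence some $b\in S$ and $b'\in S'$ are not concurrent. Give the share
a route that visits both. If a share lies in the demand of just one site occurrence,
give it a route that visits a condition of that occurrence. Now $\Omega_a(S)$ contains the
demand of $S$, which proves (2).

For each $S=\{b,b'\}\in\mathcal S$ with $b$ and $b'$ not concurrent, including the case
$b=b'$, pick a share in $W'_S\cap W''_S$. This intersection is nonempty because both sets
are write quorums. The share lies in no other member of the family. It therefore has no
route yet, and is not picked for any other $S$. Give it a route that visits $b$ and $b'$.
This proves (3). The remaining shares receive arbitrary routes.
\end{proof}

Next we stamp the shares. For every condition $b$ other than the root, we define a logical
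state $\sigma_b$ with domain $\{(a,\omega)\mid a\in K,\ \omega\in\Omega_a(b)\}$. We write
$\sigma_S$ for the product of the $\sigma_b$ over $b\in S$. The definition is by recursion on
causality.
\begin{itemize}
\item If the transition of $e$ is $t_\Sigma$, the outputs of $e$ receive the restrictions of
$\Sigma$ to their domains.
\item If the transition of $e$ is $(I,u,O)$, start from $\sigma_{\pre e}$. For each
$a\in\dom u$, restamp all its shares of $a$ with the next version and the value $u(a)$. The
outputs of $e$ receive the restrictions of the result.
\end{itemize}

\begin{prop}\label{prop:stamps}
The states $\sigma_b$ are well defined. For every nonempty configuration $U$, the product
$\sigma_{\cut(U)}$ is defined, is $K$-full, and reads $\mu_U$. For every event $e$ with
transition $(I,u,O)$ from Figure~\ref{fig:net}, we have
$\sigma_{\pre e}\to_u\sigma_{\post e}$.
\end{prop}
\begin{proof}
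We show by induction on the size of $U$ that the definition makes sense for all events of
$U$, and that the assertions hold for $U$ and its events. If $U$ has one event, its
transition is some $t_\Sigma$, and $\sigma_{\cut(U)}=\Sigma$.

Otherwise let $e$ be maximal in $U$, with transition $(I,u,O)$. Its inputs lie in the cut of
$U\setminus\{e\}$, so $\sigma_{\pre e}$ is defined by induction. Each $a\in\dom u$ belongs to
$K$ and is written by a site occurrence contained in $\pre e$. By
Proposition~\ref{prop:shares}(2), $\sigma_{\pre e}$ owns a write quorum of $a$. The restamping
is thus a step $\to_u$, and it depends only on $e$. By Proposition~\ref{prop:shares}(1), the
domains of the outputs partition the domain of the result. Proposition~\ref{prop:local}(3),
applied with $\tau$ the product over the rest of the cut, gives the assertion for $U$.
\end{proof}

\section{Completeness theorem}\label{sec:completeness}

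We annotate each place with the logical states that it can hold:
\[
\Phi(p)=\{\sigma_b\mid b\text{ is a condition labelled }p\}.
\]
For a set $N$ of places, $\Phi(N)$ is the separating conjunction of the $\Phi(p)$ over
$p\in N$. A proof rule may combine \emph{any} state of a thread with \emph{any} compatible
state of a lock. The next proposition says that every such combination really occurs.

\begin{prop}\label{prop:annotation}
Let $N$ be a set of one or two places of $C$, and let $\sigma\in\Phi(N)$. There is a
reachable machine state $(M,\mu)$ with $N\subseteq M$ such that:
\begin{enumerate}
\item some $K$-full state $\sigma*\tau$ reads $\mu$, and $\tau$ is empty if $M=N$;
\item if $N$ is the site of an action, then $\sigma$ justifies this action;
\item if a transition $(N,u,O)$ is enabled in $(M,\mu)$, then $\sigma\in\upd u\Phi(O)$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\sigma=\sigma_S$ for a set $S$ of conditions labelled bijectively by $N$. If $S$ has
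two elements, their states have disjoint domains. Since $K$ is nonempty, the two conditions
are concurrent by Proposition~\ref{prop:shares}(3). So $U=\past S$ is a configuration with
$S\subseteq\cut(U)$. Let $(M,\mu)$ be the machine state that it reaches, by
Proposition~\ref{prop:real}.

Part (1) is Proposition~\ref{prop:stamps}. In (2), the action does not fault in $\mu$, by
validity. By Proposition~\ref{prop:shares}(2), $\sigma$ owns a read quorum of every cell in its
footprint, and a write quorum of every cell that it writes. Thus $\mem\sigma$ agrees with $\mu$
on the footprint, and Proposition~\ref{prop:footprint} applies. In (3), the transition and $S$
form a real event $e$. By Proposition~\ref{prop:stamps},
$\sigma\to_u\sigma_{\post e}\in\Phi(O)$.
\end{proof}

Put $H_A=\Phi(\heap A)$. For a subcommand $D$, let $\Gamma_D$ assign $\Phi(r)$ to each lock $r$
whose declaration strictly encloses $D$, unless a region on $r$ strictly encloses $D$.

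\begin{prop}\label{prop:derivation}
For every subcommand $D$, the triple
\[\triple{\Gamma_D}{\Phi(\pin D)}{D}{\Phi(\pout D)}\]
is derivable. Moreover, each $\Sigma\in\Init$ belongs to $\Phi(\pin C)*H_{\hdom\mem\Sigma}$, and
each state in $\Phi(\pout C)*H_A$ is $K$-full and reads the final memory of a terminating
execution.
\end{prop}
\begin{proof}
We draw three consequences from Proposition~\ref{prop:annotation}. First, a transition
$I\to O$ with no action is enabled whenever its inputs are marked, so
\begin{equation}\label{eq:silent}
\Phi(I)\subseteq\Phi(O).
\end{equation}
Second, let $N$ be the site of a guard $B$. Then $\Phi(N)\subseteq\defd(B)$. By part (1)
and~\eqref{eq:justify}, the guard has the same outcome in $\mem\sigma$ as in $\mu$. Hence
\begin{equation}\label{eq:guard}
\Phi(N)\wedge B\subseteq\Phi(O),\qquad \Phi(N)\wedge\neg B\subseteq\Phi(O'),
\end{equation}
where $N\to O$ is the transition for a true guard, and $N\to O'$ is the transition for a false
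guard, if there is one.

Third, let $D$ be an instruction and $\sigma\in\Phi(\pin D)$. By part (2), $\sigma$ justifies
$D$. If $D$ is an assignment, it has the same outcome in $\mem\sigma$ as in $\mu$, and part (3)
gives the condition of the axiom. If $D$ allocates or disposes, take $h\in H_A$ with $\sigma*h$
defined, and apply the proposition to $\sigma*h$ and $N=\{\pin D,\heap A\}$. The outcome in the
resulting memory $\mu$ is again the outcome in $\mem\sigma$. Every transition mentioned in the
axiom is therefore enabled, and part (3) gives the required inclusion.

We now argue by induction on $D$. Instructions have just been treated. In each other case we
use the rule for the form of $D$, together with \textsc{Conseq}.
\begin{itemize}
\item For $\kw{skip}$, sequences and conditionals, the required inclusions are
\eqref{eq:silent} and~\eqref{eq:guard}.
\item For a loop, the invariant is $\Phi(\pin D)$. It is restored by the body because
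$\Phi(\pout{D_1})\subseteq\Phi(\pin D)$, and~\eqref{eq:guard} handles entry and exit.
\item For a parallel composition, \eqref{eq:silent} gives
\begin{gather*}
\Phi(\pin D)\subseteq\Phi(\pin{D_1})*\Phi(\pin{D_2}),\\
\Phi(\pout{D_1})*\Phi(\pout{D_2})\subseteq\Phi(\pout D).
\end{gather*}
\item For a declaration of $r$, take $J=\Phi(r)$. Then $\Gamma_{D_1}=\Gamma_D,r:J$, and
\[
\Phi(\pin D)\subseteq\Phi(\pin{D_1})*J,\qquad \Phi(\pout{D_1})*J\subseteq\Phi(\pout D).
\]
\item For a region on $r$, again with $J=\Phi(r)$, we have $\Gamma_D=\Gamma_{D_1},r:J$ and
$\Phi(\pin D)*J\subseteq\defd(B)$, and
\[
(\Phi(\pin D)*J)\wedge B\subseteq\Phi(\pin{D_1}),\qquad \Phi(\pout{D_1})\subseteq\Phi(\pout D)*J.
\]
\end{itemize}
The assertion about $\Sigma$ comes from the event with transition $t_\Sigma$. For the last
assertion, apply Proposition~\ref{prop:annotation}(1) with $N=\{\pout C,\heap A\}$. Here $M=N$ by
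Proposition~\ref{prop:shape}.
\end{proof}

We can now state the main theorem in full.

\begin{thm}[Completeness]\label{thm:complete}
Over the grid, or any quorum system with an infinite free family, the following are equivalent
for every specification $(X,C,Y)$:
\begin{enumerate}
\item it is valid;
\item it is provable;
\item Eve wins its separation game.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:sound}, it remains to show that (1) implies (2). For $\mu\in X$, let
$\Sigma_\mu$ be the total state that stamps every share of each cell $a$ with $(0,\mu(a))$. Take
$K=\Cell$ and $\Init=\{\Sigma_\mu\mid\mu\in X\}$, which is countable.
Proposition~\ref{prop:derivation} gives a derivation of
$\triple{\emptyset}{\Phi(\pin C)}{C}{\Phi(\pout C)}$ that meets both requirements of provability.
\end{proof}

Without dynamic allocation, the allocator disappears from the statement and the triple mentions
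only allocated cells. Let
\[
\own(X)=\{\sigma\mid\mem\sigma\in X\text{ and }\dom\sigma=\dom\mem\sigma\times\Omega\}
\]
be the usual assertion of full ownership of a memory in $X$.

\begin{cor}\label{cor:static}
Assume that there is an infinite free family. Suppose that $C$ uses neither $\kw{alloc}$ nor
$\kw{dispose}$, and that every memory in $X$ has an allocated cell. Then $(X,C,Y)$ is valid if and
only if
\[
\triple{\emptyset}{\own(X)}{C}{\own(Y)}
\]
is derivable from the axiom for assignments and the rules of Figure~\ref{fig:rules}.
\end{cor}
\begin{proof}
Suppose that the specification is valid, and let $\sigma\in\own(X)$. Take $K=\dom\mem\sigma$,
$\Init=\{\sigma\}$ and $A=\hdom\mem\sigma$. Apply \textsc{Frame} with $H_A$ to the triple for $C$ in
Proposition~\ref{prop:derivation}. The new precondition contains $\sigma$. The new postcondition is
contained in $\own(Y)$, because the set of allocated cells never changes. Conclude by
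\textsc{Conseq} and then \textsc{Disj} over all $\sigma$.

Conversely, let $\mu\in X$, and split $\Sigma_\mu=\sigma*\tau$ with $\sigma$ its restriction to the
allocated cells. Framing the triple with $\{\tau\}$ shows that $(\{\mu\},C,Y)$ is provable, with each
$H_A$ consisting of the empty state. Theorem~\ref{thm:sound} applies.
\end{proof}

\section{Complete quorum systems}\label{sec:which}

Free families were introduced to make the proof work. We now show that they cannot be avoided. Call a
specification \emph{finite} if $X$ is finite and only finitely many executions start from it.

\begin{thm}\label{thm:which}
A quorum system proves all valid finite specifications if and only if it has free families of every
finite size.
\end{thm}
\begin{proof}
For a finite specification, the unfolding used in Theorem~\ref{thm:complete} has finitely many real
conditions. Thus $\mathcal S$ is finite, and the same proof needs only a finite free family.

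For the converse, fix $n\ge1$ and consider a program $T_n$ with threads $1,\dots,2n$. It declares a lock
$r_{ij}$ for each pair $i<j$ with $i\le n$, and runs the threads in parallel. Thread $k$ enters nested
regions on all the locks that have $k$ as an index. Inside them, it executes $x:=0$ if $k\le n$, and
$\ifte{x=0}{\kw{skip}}{\kw{skip}}$ otherwise. Let $X$ consist of the memory in which only $x$ is
allocated, with value $0$, and let $Y=X$. This specification is finite. It is valid because a writer has
a lock in common with every other thread.

If it is provable, Eve wins its game. Let Adam perform all the declarations and create all the threads.
In the resulting position, let $Z_k$ be the set of shares of $x$ owned by thread $k$ or by one of its
locks. From this one position, Adam may choose any $k$ and let thread $k$ enter all its regions. These
transitions have a single output and no update, so Eve's answers are forced. The thread reaches its
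access to $x$ owning exactly $Z_k$. As the position is good, $Z_k$ is a write quorum for $k\le n$, and a
read quorum for $k>n$.

A share owned by a thread lies in one of the sets $Z_k$, and a share owned by the allocator lies in none.
A share owned by $r_{ij}$ lies only in $Z_i$ and $Z_j$, where $i\le n$. So the sets $Z_k$ form a free
family of size $n$.
\end{proof}

The lower bound is unaffected if assignments to auxiliary variables are inserted in $T_n$. The additional
transitions have a single output, and so give Eve no opportunity to move shares of $x$ between owners.

\begin{cor}
Suppose that there are a probability measure on $\Omega$ and a number $\varepsilon>0$ such that every
write quorum contains a measurable set of measure at least $\varepsilon$. Then some race-free program
without loops or pointers is not provable, even with auxiliary variables. This applies to all write-all
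systems, all systems with finitely many shares, and all weighted majorities.
\end{cor}
\begin{proof}
In a free family of size $n$, each share lies in at most two of the $n$ write quorums. Hence
$n\varepsilon\le2$, and $T_n$ is not provable when $n>2/\varepsilon$. For a write-all system use a point
mass, for a finite system the uniform measure, and for a weighted majority its weights.
\end{proof}

Theorem~\ref{thm:which} does not say how few shares a given program needs. In particular, we leave open
whether every valid specification with finitely many reachable machine states, but possibly infinitely
many executions, is provable over some finite quorum system.

\appendix
\section{From derivations to winning strategies}

We prove the first implication of Theorem~\ref{thm:sound}. Fix $H$. In triples, we write $\sigma$ for the
assertion $\{\sigma\}$.

\begin{prop}[Inversion]\label{prop:inversion}
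Suppose that $\triple{\Gamma}{P}{D}{Q}$ is derivable and that $\sigma\in P$.
\begin{enumerate}
\item If $D=\kw{skip}$, then $\sigma\in Q$.
\item If $D$ is an instruction, then $\sigma$ justifies $D$ and satisfies the condition of its axiom
for $Q$.
\item If $D=D_1;D_2$, then $\triple{\Gamma}{\sigma}{D_1}{R}$ and $\triple{\Gamma}{R}{D_2}{Q}$ for
some $R$.
\item If $D$ is a conditional, then $\sigma\in\defd(B)$, and $\triple{\Gamma}{\sigma}{D_i}{Q}$ for the
branch selected in $\mem\sigma$.
\item If $D$ is a loop, then $\sigma\in\defd(B)$. If $B$ is false in $\mem\sigma$, then $\sigma\in Q$.
Otherwise $\triple{\Gamma}{\sigma}{D_1}{R}$ and $\triple{\Gamma}{R}{D}{Q}$ for some $R$.
\item If $D=D_1\parallel D_2$, then $\sigma=\sigma_1*\sigma_2$, with
$\triple{\Gamma}{\sigma_i}{D_i}{Q_i}$ for some $Q_1,Q_2$ such that $Q_1*Q_2\subseteq Q$.
\item If $D=\resource{r}{D_1}$, then for some $J$ and $R$ we have $\sigma=\sigma_1*j$ with $j\in J$,
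$\triple{\Gamma,r:J}{\sigma_1}{D_1}{R}$ and $R*J\subseteq Q$.
\item If $D=\when{r}{B}{D_1}$, then $\Gamma=\Gamma',r:J$. Whenever $j\in J$ and $\sigma*j$ is defined,
this product lies in $\defd(B)$, and if it makes $B$ true then
$\triple{\Gamma'}{\sigma*j}{D_1}{Q*J}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the derivation. If it ends with the axiom or rule for the form of $D$, the assertion
follows from the premises and \textsc{Conseq}; in (5), $R$ is the loop invariant. All eight assertions are
monotone in $Q$, which settles \textsc{Conseq}. For \textsc{Disj}, use a premise whose precondition contains
$\sigma$.

For \textsc{Frame}, write $\sigma=\sigma_0*\tau$ with $\tau\in F$, and apply the induction hypothesis to
$\sigma_0$. Justification and outcomes pass from $\sigma_0$ to $\sigma$ by~\eqref{eq:justify}. Case (1) is
immediate. Case (2) follows from $(\upd uQ')*F\subseteq\upd u(Q'*F)$, for the assertion $Q'$ occurring in the
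axiom. In (3), (4) and (5), frame all the triples obtained with $F$. In (6) and (7), add $\tau$ to $\sigma_1$
and frame the triple for $D_1$. In (8), if $\sigma*j$ is defined then so is $\sigma_0*j$, and we frame the
triple for $\sigma_0*j$.
\end{proof}

Given a separated state $s$ over a reachable machine state, we define a judgement $\Gamma\Vdash D:Q$ by
recursion on the active subcommands. It says that what remains of $D$ has a proof with postcondition $Q$. If
$\pin D$ is marked, it means $\triple{\Gamma}{s(\pin D)}{D}{Q}$. If $\pout D$ is marked, it means
$s(\pout D)\in Q$. Otherwise, using Proposition~\ref{prop:shape}, it means the following, where $R$, $Q_1$,
$Q_2$ and $J$ are existentially quantified:
\begin{itemize}
\item for $D_1;D_2$ with $D_1$ active: $\Gamma\Vdash D_1:R$ and $\triple{\Gamma}{R}{D_2}{Q}$;
\item for $D_1;D_2$ with $D_2$ active: $\Gamma\Vdash D_2:Q$;
\item for a conditional with $D_i$ active: $\Gamma\Vdash D_i:Q$;
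\item for a loop: $\Gamma\Vdash D_1:R$ and $\triple{\Gamma}{R}{D}{Q}$;
\item for $D_1\parallel D_2$: $\Gamma\Vdash D_i:Q_i$ for $i=1,2$, and $Q_1*Q_2\subseteq Q$;
\item for a declaration of $r$: $\Gamma,r:J\Vdash D_1:R$, $R*J\subseteq Q$, and $s(r)\in J$ if $r$ is marked;
\item for a region on $r$: $\Gamma=\Gamma',r:J$ and $\Gamma'\Vdash D_1:Q*J$.
\end{itemize}

Let $\triple{\emptyset}{P}{C}{Q}$ witness the provability of $(X,C,Y)$. Eve maintains the invariant
\begin{equation}\label{eq:invariant}
\emptyset\Vdash C:Q,\qquad s(\heap A)\in H_A\ \text{ for the marked place }\heap A.
\end{equation}
She establishes it initially by splitting a total state in $P*H_{\hdom\mu}$ that reads $\mu$.

Unfolding~\eqref{eq:invariant} down to an active subcommand $D$ gives a judgement $\Gamma\Vdash D:Q'$ such that
$s(r)\in\Gamma(r)$ for every marked $r\in\dom\Gamma$. Parts (2), (4), (5) and (8) of
Proposition~\ref{prop:inversion} then show that every marked site is justified. If $\pout C$ is marked, the
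product of $s$ is a total state in $Q*H_A$, so the memory lies in $Y$. Every position
satisfying~\eqref{eq:invariant} is therefore good.

Suppose now that Adam fires a transition belonging to $D$. The judgement for a subcommand inspects only the
control places within it and the locks declared within it. So it suffices for Eve to restore
$\Gamma\Vdash D:Q'$, and to give each newly marked place $\heap A$ or $r\in\dom\Gamma$ a state in its invariant.

If the transition consumes $\pin D$, Proposition~\ref{prop:inversion} provides her answer.
By~\eqref{eq:justify}, the outcome of an action in the actual memory is the one considered there. In case (2)
she uses the restamping and splitting promised by the axiom, with $s(\heap A)\in H_A$ for allocation and
disposal. In cases (6) and (7) she uses the given splitting of $s(\pin D)$. In case (8) she takes $j=s(r)$ and
passes on the product. In the other cases she passes on $s(\pin D)$.

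Otherwise the transition consumes the exit of an immediate subcommand. For a sequence, a conditional or a loop,
she passes on its state, and the relevant clause together with \textsc{Conseq} restores the judgement. At the
end of a parallel composition, the product of the two states lies in $Q_1*Q_2\subseteq Q'$. At the end of a
declaration, $s(\pout{D_1})*s(r)$ lies in $R*J\subseteq Q'$. At the end of a region, $s(\pout{D_1})$ lies in
$Q'*\Gamma(r)$, and she splits it accordingly between $\pout D$ and $r$. In every case
\eqref{eq:invariant} is preserved, so Eve wins. \qed

\end{document}
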